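\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\def\Prob{{\rm Prob}}
\def\Var{{\rm Var}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\te{\tilde\eta}
\def\pf{\noindent\emph{Proof:} }
\def\epf{\hfill$\square$\medskip}

\begin{document}

\title{Sharp Bounds and Exact Asymptotics for Estimation Outage in Distributed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outage probability of distributed estimation with $K$ amplify-and-forward sensors and orthogonal fading channels is studied. Equal-power transmission is considered first. For every network size, power budget, distortion target and choice of distributions, the Chernoff bound is shown to lie between the outage probability and $K^K/(K-1)^{K-1}<eK$ times the worst outage probability after one sensor fails. The constant is optimal, and the failed sensor cannot be dispensed with. The outage exponent of Cui \emph{et al.} is then freed of all hypotheses and refined to an asymptotic equivalence. For the standard fading models, a formula is derived whose relative error vanishes uniformly in the total power. It joins the large-network exponent, a $K\log K$ law and the high-power diversity order. Finally, optimal power allocation is considered. Distribution-free bounds, the exact exponent and a correction of order $\sqrt K$ are obtained, and the adaptive power gain of a large network in Rayleigh fading is shown to approach $e$.
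\end{abstract}

\begin{IEEEkeywords}
Estimation outage, estimation diversity, distributed estimation, reverse Chernoff bound.
\end{IEEEkeywords}

\section{Introduction}

In a wireless sensor network, several nodes measure a common quantity and report to a fusion center, which forms the final estimate. When the links fade slowly, the distortion of this estimate is random. Reliability is then measured by the outage probability $\cP_K$, the probability that the distortion achieved by $K$ sensors exceeds a target.

This measure was introduced by Cui, Xiao, Goldsmith, Luo and Poor \cite{cui}. Their main theorem states that $-\log\cP_K\sim KI(a)$ when a fixed total power is shared equally, where $I$ is a Cram\'er rate function and $a$ is the ratio of the target precision to the power. The theorem assumes two finite moments. Its proof also needs an exponential moment of the squared channel SNR, which does not exist in Rayleigh fading. Bai, \c{S}enol and Tepedelenlio\u{g}lu \cite{bai} later gave upper and lower bounds on the diversity order at fixed $K$, and showed that it can be smaller than $K$. For fixed power per sensor, they placed the decay of the outage probability between exponential and $\exp(-K\log K)$ \cite{bai,senol}. For the different model of a coherent multiple access channel, a $K\log K$ law is proved in \cite{wang}. These results each concern one limit, and they describe the logarithm of the outage probability.

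Mathematically, an outage is a lower tail event for a sum of nonnegative variables. For summands with a fixed law, precise asymptotics are due to Bahadur and Rao \cite{br} and to Jain and Pruitt \cite{jp}. Here the law changes with $K$ and with the power. The closest distribution-free result that we know is that of Hahn and Klass \cite{hk}. It bounds the tail of an arbitrary i.i.d.\ sum between $C_*F^2$ and $2F$, where $F$ is built from a truncated exponential bound and $C_*$ is a universal constant. This leaves a factor of two in the exponent.

In this paper we prove a reverse Chernoff inequality for nonnegative summands, with the best possible constant (Lemma~\ref{lem:rev}). To our knowledge it is new. It gives two-sided outage bounds that involve no limit and no assumption on the distributions. We then determine the outage probability up to a factor $1+o(1)$, first at fixed power and then uniformly in the power. We also treat optimal power allocation, whose outage probability was evaluated numerically in \cite{cui}.

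Section II recalls the model. Section III treats equal-power transmission, Section IV treats optimal power allocation, and Section V concludes. The proofs are given in the Appendix.

\section{System Model}

We use the model of \cite{cui}. A signal $\theta$ of variance $\sigma_\theta^2$ is observed by $K$ sensors in uncorrelated noises. Sensor $k$ has observation SNR $\gamma_k\in(0,\infty)$, and forwards its observation with power $P_k$ over its own channel of SNR $s_k\in[0,\infty)$. The best linear unbiased estimate $\hat\theta$ satisfies \cite[Sec.~II]{cui}
\begin{equation}\label{eq:model}
\frac{\sigma_\theta^2}{\Var[\hat\theta]}=\sum_{k=1}^K r_k(P_k),\qquad
r_k(q)=\frac{q\eta_k}{1+q\eta_k/\gamma_k},\qquad
\eta_k=\frac{s_k}{1+\gamma_k^{-1}}.
\end{equation}
An outage is the event $\Var[\hat\theta]>D_0$. The pairs $(\gamma_k,s_k)$ are independent over $k$. They are also identically distributed unless stated otherwise, and we drop the index for a generic sensor. The two entries of a pair may be dependent.

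The following notation is used throughout.
\begin{itemize}
\item $P$ is the total power, $p=P/K$, $z=\sigma_\theta^2/D_0$, and $a=z/P$.
\item $\eta_-$ and $\gamma_-$ are the essential infima of $\eta$ and $\gamma$, and $\rho=1+\gamma^{-1}$.
\item $M(t)=E[e^{-t\eta}]$ and $I(a)=\sup_{t\ge0}\{-ta-\log M(t)\}$. For $a<E[\eta]$ this is the rate function of \cite{cui}.
\item For $\eta_-<a<E[\eta]\le\infty$, $t_a>0$ is the maximizer, $E_a[\,\cdot\,]=E[\,\cdot\,e^{-t_a\eta}]/M(t_a)$, and
\[
v_a^2=E_a[(\eta-a)^2],\qquad \omega(a)=\frac{t_a}{a}E_a\!\left[\frac{\eta^2}{\gamma}\right].
\]
At $a=E[\eta]$ we put $t_a=\omega(a)=0$.
\item $f\sim g$ means $f/g\to1$. A law is nonlattice if it is not concentrated on an arithmetic progression.
\end{itemize}

\section{Equal-Power Allocation: Outage Bounds and Estimation Diversity}

With equal powers, sensor $k$ contributes $X_k=r_k(p)$. We define
\[
\cP_K=\Prob\Big\{\sum_{k=1}^KX_k<z\Big\},\qquad
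\cP_K^{(j)}=\Prob\Big\{\sum_{k\ne j}X_k<z\Big\},\qquad
\cC_K=\inf_{t\ge0}e^{tz}\prod_{k=1}^KE[e^{-tX_k}].
\]
These are the outage probability, the outage probability after sensor $j$ fails, and the Chernoff bound. For identically distributed sensors, $\cC_K^+$ denotes the Chernoff bound with $K+1$ factors, at the same per-sensor power $p$. Let $\kappa_n=n^n/(n-1)^{n-1}<en$.

We first ask: \emph{how well is the outage probability determined for a given finite network?}

\begin{theorem}\label{th:main}
Let $K\ge2$, $P>0$ and $D_0>0$. Let the pairs $(\gamma_k,s_k)$ be independent, with arbitrary and possibly different laws. Then
\begin{equation}\label{eq:main}
\cP_K\le\cC_K\le\kappa_K\max_j\cP_K^{(j)}.
\end{equation}
For identically distributed sensors,
\begin{equation}\label{eq:iid}
\cC_K^+/\kappa_{K+1}\le\cP_K\le\cC_K.
\end{equation}
For every $K$, the constant $\kappa_K$ is the smallest possible. Moreover, $\cC_K/\cP_K$ is unbounded for every $K$, even for identical sensors in Rayleigh fading.
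\end{theorem}

The proof is in Appendix A. The Chernoff bound is thus accurate up to one sensor and a linear factor, however $K$, $P$ and $D_0$ are scaled. We next turn to the limit studied in \cite{cui}.

\begin{theorem}\label{th:fixed}
Fix $P$ and $D_0$, and let $K\to\infty$.
\begin{enumerate}
\item For every law of $(\gamma,s)$, $-K^{-1}\log\cP_K\to I(a)\in[0,\infty]$.
\item If $\eta$ is nonlattice and $\eta_-<a<E[\eta]\le\infty$, then $\cP_K\sim\cC_K/(t_av_a\sqrt{2\pi K})$. If also $E[\eta/\gamma]<\infty$, then
\begin{equation}\label{eq:fixed}
\cP_K\sim\frac{e^{z\omega(a)}}{t_av_a\sqrt{2\pi K}}\;e^{-KI(a)}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix B. Since $\eta/\gamma\le1+s^2/\gamma$, the last moment condition follows from the condition $E[s^2/\gamma]<\infty$ of \cite{cui}. The factor $e^{z\omega(a)}$ is the cost of the nonlinearity in (\ref{eq:model}), which the exponent does not see.

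Diversity concerns large $P$, so we also ask: \emph{is there one formula that is accurate at all powers?} We answer this under the following condition.

\smallskip
\noindent\textbf{(F)} The variables $s$ and $\gamma$ are independent, $\gamma_->0$, $s$ has a density, $E[s^3]<\infty$, and $\Prob\{s\le x\}\sim cx^m$ as $x\downarrow0$ for some $c,m>0$.
\smallskip

The conditions on $s$ hold for Rayleigh and Rician fading ($m=1$) and for Nakagami-$m$ fading. For $0<y\le z$, put
\[
G_n(y)=\Prob\Big\{p\sum_{k=1}^n\eta_k<y\Big\},\qquad L_n(y)=e^{y\omega(y/P)}G_n(y),
\]
and put $L_n(y)=0$ for $y\le0$. Here $G_n$ is the classical outage probability of maximal-ratio combining. Let $N=\lceil z/\gamma_-\rceil-1$.

\begin{theorem}\label{th:unif}
Assume (F) and fix $D_0$. As $K\to\infty$,
\begin{equation}\label{eq:unif}
\cP_K=(1+o(1))\sum_{j=0}^N\binom Kj E\big[L_{K-j}(z-\gamma_1-\cdots-\gamma_j)\big]
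\end{equation}
uniformly over all $P\ge z/E[\eta]$.
\end{theorem}

This range of $P$ means that $D_0$ is at least the limiting distortion $D_\infty=\sigma_\theta^2/(PE[\eta])$, so it contains the whole range considered in \cite{cui}. The $j$th term describes outages in which $j$ sensors have nearly noiseless channels and the others are in a deep fade. The proof, in Appendix C, also shows that for $0\le j\le N$ and $K,P\to\infty$,
\begin{equation}\label{eq:terms}
E\big[L_{K-j}(z-\gamma_1-\cdots-\gamma_j)\big]
=\Big[B\Big(\frac{z-j\gamma_-}{P}\Big)^{m}\Big]^{K-j}e^{o(K)},\qquad
B=cE[\rho^m]\,\Gamma(m+1)\Big(\frac em\Big)^m.
\end{equation}
Three consequences follow.
\begin{itemize}
\item Suppose that $N\ge1$, $P\to\infty$ and $K^{-1}\log P\to\ell<\infty$. The ratio of term $j$ to term $0$ is $\exp\{mK[j\ell+\log(1-j\gamma_-/z)]+o(K)\}$. Hence term $0$ dominates for $\ell<\log\frac{z}{z-\gamma_-}$ and is negligible for larger $\ell$. If $N=0$, it is the only term.
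\item With fixed power $p$ per sensor, term $0$ dominates and
\[
-\log\cP_K=mK\log K-K\log\big(B(z/p)^m\big)+o(K).
\]
This identifies the decay rate that was bracketed in \cite{bai,senol}.
\item For fixed $n$, $G_n(y)$ is of order $P^{-mn}$ as $P\to\infty$. Hence the diversity order is exactly $m(K-N)$ for all large $K$, which agrees with the loss of diversity discovered in \cite{bai}. The simulations in \cite{cui} have $m=1$ and $z<\gamma$, so that $N=0$. This is why they show order $K$.
\end{itemize}

As an example, let $\gamma$ be constant and let $\eta$ be exponential with mean $b$. Then $t_a=1/a-1/b$, $v_a=a$ and $\omega(a)=2(1-a/b)/\gamma$. With $z_j=z-j\gamma$ and $x_j=z_j/(bP)$, Eq.~(\ref{eq:unif}) reads
\[
\cP_K\sim\sum_{j=0}^N\binom Kj e^{2z_j(1-x_j)/\gamma}\,e^{-Kx_j}\sum_{i\ge K-j}\frac{(Kx_j)^i}{i!}.
\]
At fixed total power (with $x_0<1$) and at fixed power per sensor, this reduces respectively to
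\[
\cP_K\sim\frac{e^{2z(1-x_0)/\gamma}}{(1-x_0)\sqrt{2\pi K}}\big(x_0e^{1-x_0}\big)^K
\qquad\text{and}\qquad
\cP_K\sim e^{2z/\gamma-z/(pb)}\,\frac{(z/(pb))^K}{K!}.
\]

\section{Optimal Power Allocation: Outage Exponent and Power Gain}

Now let the powers maximize $\sum_kr_k(P_k)$ subject to $\sum_kP_k\le P$, as in \cite[Sec.~IV-A]{cui}, and let $\cP_K^*$ be the resulting outage probability. For $\lambda\ge0$ put
\[
W_k(\lambda)=\sup_{q\ge0}\{r_k(q)-\lambda q\}=\gamma_k\big(1-\sqrt{\lambda/\eta_k}\big)_+^2,
\]
with $W_k=0$ if $\eta_k=0$. The $r_k$ are concave, so by Lagrange duality the maximum equals $\min_{\lambda\ge0}\{\lambda P+\sum_kW_k(\lambda)\}$. An outage therefore occurs if and only if
\begin{equation}\label{eq:dual}
\sum_{k=1}^KW_k(\lambda)<P(a-\lambda)\quad\text{for some }\lambda\in[0,a).
\end{equation}
This suggests the quantity
\[
\cC_n^*=\sup_{0\le\lambda<a}\ \inf_{t\ge0}\ e^{tP(a-\lambda)}\big(E[e^{-tW(\lambda)}]\big)^n.
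\]

\begin{theorem}\label{th:opt}
For every law of $(\gamma,s)$ and all $K\ge2$, $P>0$ and $D_0>0$,
\[
\cC^*_{K+1}/\kappa_{K+1}\le\cP_K^*\le3K^2\log(8K)\,\cC^*_{K-1}.
\]
\end{theorem}

These bounds, proved in Appendix D, are fine enough to resolve terms below the exponential scale. Let $F(x)=\Prob\{\eta\le x\}$.

\begin{theorem}\label{th:optexp}
Fix $P$ and $D_0$, and let $K\to\infty$.
\begin{enumerate}
\item For every law of $(\gamma,s)$, $-K^{-1}\log\cP_K^*\to-\log F(a)$.
\item Suppose that $s$ and $\gamma$ are independent, $\gamma_->0$, and $s$ has a density $f_s$ that is locally Lipschitz on $(0,\infty)$. Put $f(x)=E[\rho f_s(\rho x)]$ and $g(x)=E[\gamma^{-1/2}\rho f_s(\rho x)]$. If $f(a)>0$, then
\[
\log\cP_K^*=K\log F(a)+g(a)\sqrt{\frac{\pi azK}{f(a)F(a)}}+O(\log K).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix E. For unbounded fading, the exponent is positive at every power, whereas $I(a)=0$ for $a\ge E[\eta]$. In the Rayleigh example,
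\[
\log\cP_K^*=K\log(1-e^{-x_0})+\sqrt{\frac{\pi zKx_0}{\gamma(e^{x_0}-1)}}+O(\log K).
\]

We can now quantify the adaptive power gain observed in \cite{cui}. Under (F), as $a\to0$, we have $e^{-I(a)}\sim Ba^m$ and $F(a)\sim cE[\rho^m]a^m$ (see Appendix C). The ratio of the powers that the two strategies need to reach the same large exponent therefore tends to $e\,\Gamma(m+1)^{1/m}/m$. For Rayleigh and Rician fading this is $e$, or $4.34$~dB, whatever the observation SNRs.

\section{Conclusions}

We have given distribution-free, non-asymptotic bounds on the estimation outage probability, with an optimal constant in the equal-power case. We have also found the exact equal-power asymptotics, uniformly in the power under condition (F) and for a fixed distortion target. Under optimal allocation we have determined the outage probability up to a polynomial factor. Its exact prefactor, and the effect of individual power constraints, are not determined here.

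\section*{Appendix}

\subsection{Proof of Theorem~\ref{th:main}}

We use the Loomis--Whitney inequality for product measures \cite{lw,finner}. If $Q$ is a product probability measure on $n$ coordinates and the event $A_k$ does not depend on coordinate $k$, then
\begin{equation}\label{eq:lw}
Q(A_1\cap\cdots\cap A_n)^{n-1}\le\prod_{k=1}^nQ(A_k).
\end{equation}

\begin{lemma}\label{lem:rev}
Let $n\ge2$ and $z>0$, and let $X_1,\dots,X_n$ be independent nonnegative random variables with sum $S$. Then
\[
C:=\inf_{t\ge0}e^{tz}E[e^{-tS}]\le\kappa_n\max_j\Prob\{S-X_j<z\}.
\]
\end{lemma}

\pf Let $u=1-1/n$, so that $u^{n-1}-u^n=1/\kappa_n$. Let $Q_t$ be the product measure with density $e^{-tS}/E[e^{-tS}]$. The function
\[
\phi(t)=\max_jQ_t\{S-X_j<z\}
\]
is continuous on $[0,\infty)$. If $\phi(0)\ge u^{n-1}$, then $\kappa_n\phi(0)\ge n\ge C$. Let $x_k$ be the essential infimum of $X_k$. If $\sum_kx_k>z$, then $C=0$.

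We may thus assume that $\phi(0)<u^{n-1}$ and $\sum_kx_k\le z$. Since $z>0$, deleting the largest $x_k$ leaves a sum strictly below $z$. As $t\to\infty$, each $X_k$ tends to $x_k$ in $Q_t$-probability, so $\phi(t)\to1$. Hence there are $t$ and $j$ with
\[
\phi(t)=Q_t\{S-X_j<z\}=u^{n-1}.
\]
The event $\{S<z\}$ is contained in every $A_k=\{S-X_k<z\}$, so (\ref{eq:lw}) gives $Q_t\{S<z\}\le u^n$. The event $A=\{S-X_j<z\le S\}$ therefore has $Q_t(A)\ge1/\kappa_n$. On $A$, the density of the original measure with respect to $Q_t$ is $e^{tS}E[e^{-tS}]\ge C$. Thus $\Prob\{S-X_j<z\}\ge\Prob(A)\ge C/\kappa_n$.\epf

Markov's inequality gives $\cP_K\le\cC_K$. Lemma~\ref{lem:rev} with $n=K$ and $n=K+1$ completes (\ref{eq:main}) and (\ref{eq:iid}).

To see that $\kappa_K$ is optimal, let $\gamma$ be constant, and let $s=0$ with probability $\epsilon\le1/2$ and $s=1$ otherwise. Take $z$ equal to the nonzero value of $X$. Then $\cP_K^{(j)}=\epsilon^{K-1}$, while
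\[
\cC_K=\min_{0<w\le1}w^{-1}\big(\epsilon+(1-\epsilon)w\big)^K=\kappa_K(1-\epsilon)\epsilon^{K-1},
\]
the minimum being at $w=\epsilon/((K-1)(1-\epsilon))$. Now let $\epsilon\to0$.

For the last claim, take Rayleigh fading with $\gamma=2z$, and let $p\to\infty$. Then $\cP_K\le\Prob\{X<z\}^K=O(p^{-K})$, and $q=\Prob\{X\le z/(2K)\}$ is of order $1/p$. Taking a weighted geometric mean,
\[
E[e^{-tX}]\ge\max\{qe^{-tz/(2K)},e^{-2tz}\}\ge q^{1-1/(4K)}e^{-tz/K}.
\]
Hence $\cC_K\ge q^{K-1/4}$, and $\cC_K/\cP_K\to\infty$.\epf

\subsection{Proof of Theorem~\ref{th:fixed}}

We need a triangular-array version of the Bahadur--Rao theorem. Results of this kind are due to Chaganty and Sethuraman \cite{cs}. We prove the form needed here, using a smoothing device from \cite[Ch.~10]{breiman}. We set $e^{-\infty}=0$.

\begin{lemma}\label{lem:br}
Let $U_n$ be $[0,\infty]$-valued random variables with independent copies $U_{n,k}$, and put $\psi_n(\tau)=\tau+\log E[e^{-\tau U_n}]$. Suppose that there are constants $b_n>0$ and a nonzero, nonlattice measure $\mu$ on $[0,\infty)$ such that
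\[
b_nE[e^{-\tau U_n}]\to\hat\mu(\tau):=\int e^{-\tau x}\mu(dx)<\infty\qquad(\tau>0).
\]
Suppose also that $\psi(\tau)=\tau+\log\hat\mu(\tau)$ has a minimizer $\tau_0>0$, and put $\sigma^2=\tau_0^2\psi''(\tau_0)$.
\begin{enumerate}
\item We have $\Prob\{\sum_{k=1}^nU_{n,k}<n\}\sim e^{n\min\psi_n}/(\sigma\sqrt{2\pi n})$.
\item If $V_n$ are $[0,\infty]$-valued and $n\log\big(E[e^{-\tau V_n}]/E[e^{-\tau U_n}]\big)\to w(\tau)\in\mathbb R$ locally uniformly on $(0,\infty)$, then
\[
\Prob\Big\{\sum_{k=1}^nV_{n,k}<n\Big\}\sim e^{w(\tau_0)}\,\Prob\Big\{\sum_{k=1}^nU_{n,k}<n\Big\}.
\]
\end{enumerate}
\end{lemma}

\pf The convex functions $\psi_n+\log b_n$ converge to the strictly convex function $\psi$. The convergence is therefore locally uniform, and their minimizers $\tau_n$ tend to $\tau_0$. Tilt each summand by $e^{-\tau_nU_{n,k}}$, and call the resulting probability measure $Q_n$. With $T_n=\tau_n\sum_k(U_{n,k}-1)$, the probability in 1) equals
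\[
e^{n\psi_n(\tau_n)}E_{Q_n}[e^{T_n};T_n<0].
\]
Under $Q_n$, the variable $\tau_n(U_{n,1}-1)$ is centered, and its moment generating function converges near $0$. So it converges in law, with all moments, to a nonlattice law of variance $\sigma^2$.

Its characteristic function $\varphi_n$ thus satisfies $\varphi_n(u/\sqrt n)^n\to e^{-\sigma^2u^2/2}$. For large $n$, we have $|\varphi_n(u)|\le e^{-\sigma^2u^2/4}$ on a fixed neighborhood of $0$. Also $|\varphi_n|$ is bounded away from $1$ on each compact set not containing $0$. Let
\[
h(x)=\int(1-|u|)_+^2e^{iux}du=4(x-\sin x)/x^3,
\]
which lies between two positive multiples of $(1+x^2)^{-1}$. For real $y$, dominated convergence and Fourier inversion give
\[
\sqrt n\,E_{Q_n}[h(T_n)e^{iyT_n}]=\sqrt n\int(1-|u-y|)_+^2\varphi_n(u)^n\,du
\to\frac{\sqrt{2\pi}}{\sigma}(1-|y|)_+^2=\int\frac{h(x)e^{iyx}}{\sigma\sqrt{2\pi}}\,dx.
\]
By L\'evy's continuity theorem, the finite measures $\sqrt n\,h(x)Q_n\{T_n\in dx\}$ converge weakly to $h(x)dx/(\sigma\sqrt{2\pi})$. Integrating the bounded, almost everywhere continuous function $e^x1_{\{x<0\}}/h(x)$ proves 1).

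The $V_n$ satisfy the hypotheses with the same $b_n$ and $\mu$. Let $\chi_n$ be their analogue of $\psi_n$, with minimizer $\tau_n'\to\tau_0$. Then
\[
n(\chi_n-\psi_n)(\tau_n')\le n(\min\chi_n-\min\psi_n)\le n(\chi_n-\psi_n)(\tau_n).
\]
Both ends tend to $w(\tau_0)$, which proves 2).\epf

Put $\te=X/p=\eta/(1+p\eta/\gamma)$, so that $\cP_K=\Prob\{\sum_k\te_k<Ka\}$. Note that $\te\le\eta$, and $\te\to\eta$ as $K\to\infty$.

For part 1), we have $\cP_K^{1/K}\le e^{ta}E[e^{-t\te}]\to e^{ta}M(t)$ for every $t\ge0$. This gives the upper bound on $\cP_K$, and settles the case $a<\eta_-$, where $I(a)=\infty$. If $a>\eta_-$, then $I$ is continuous at $a$, and (\ref{eq:iid}) gives
\[
\cP_K\ge\kappa_{K+1}^{-1}\exp\{-(K+1)I(aK/(K+1))\}.
\]
If $a=\eta_-$, then $I(a)=-\log\Prob\{\eta=a\}$. An outage occurs whenever all $\eta_k$ equal $a$, because then $\te_k<a$. This proves part 1).

For part 2), apply Lemma~\ref{lem:br} with $n=K$, $b_n=1$ and $\mu$ the law of $\eta/a$. Then $\tau_0=at_a$ and $\sigma=t_av_a$. The choice $U_n=\te/a$ gives the first claim. Next take $U_n=\eta/a$ and $V_n=\te/a$. Since $\eta-\te=p\eta\te/\gamma$,
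\[
0\le K(e^{-t\te}-e^{-t\eta})\le P(\eta/\gamma)\,t\te e^{-t\te}\le P\eta/\gamma.
\]
By dominated convergence along any sequence of $t$ with a positive finite limit,
\begin{equation}\label{eq:dom}
KE[e^{-t\te}-e^{-t\eta}]\to PtE[\eta^2e^{-t\eta}/\gamma]
\end{equation}
locally uniformly in $t>0$. Thus $w(\tau_0)=Pt_aE_a[\eta^2/\gamma]=z\omega(a)$, and (\ref{eq:fixed}) follows.\epf

\subsection{Proof of Theorem~\ref{th:unif}}

Below, $A,A_1,A_2$ denote constants that depend only on $z$ and the law of $(\gamma,s)$. We first record some limits. Let $\alpha\downarrow0$ and $U=\eta/\alpha=s/(\rho\alpha)$. By (F), $\rho$ is bounded and
\begin{equation}\label{eq:small}
\alpha^{-m}\Prob\{U\le u\mid\gamma\}\to c\rho^mu^m,\qquad
\alpha^{-m}\Prob\{U\le u\mid\gamma\}\le Au^m\qquad(u>0).
\end{equation}
Integration by parts and dominated convergence give, for bounded $\zeta\ge0$ and $i\ge0$,
\begin{equation}\label{eq:abel}
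\alpha^{-m}E[\zeta(\gamma)U^ie^{-\tau U}]\to cE[\zeta(\gamma)\rho^m]\,m\Gamma(m+i)\,\tau^{-m-i}.
\end{equation}
By monotonicity, this is locally uniform in $\tau>0$. So $U$ satisfies the hypotheses of Lemma~\ref{lem:br} with $b_n=\alpha^{-m}$ and $\mu(du)$ proportional to $u^{m-1}du$. Here $\tau_0=m$ and $e^{\psi(m)}=B$. In particular, as $\alpha\to0$,
\[
\alpha t_\alpha\to m,\qquad e^{-I(\alpha)}\sim B\alpha^m,\qquad
\omega(\alpha)\to\omega_0:=(m+1)\frac{E[\rho^m/\gamma]}{E[\rho^m]}.
\]
Since $\omega$ is continuous on $(0,E[\eta]]$, it is bounded.

To prove uniformity, it suffices to consider subsequences of $K$, with powers $P=P_K$, along which $a\to a_*\in[0,E[\eta]]$. There are three cases.

\smallskip
\noindent\emph{Case 1: $0<a_*<E[\eta]$.} The argument leading to (\ref{eq:dom}) also applies when $P$ converges to a positive limit. Lemma~\ref{lem:br} then gives $\cP_K\sim L_K(z)=e^{-KI(a_*)+o(K)}$. By Chernoff's bound, each term with $j\ge1$ in (\ref{eq:unif}) is at most $\exp\{-KI(a_*(1-\gamma_-/z))+o(K)\}$. These terms are negligible, since $I$ is strictly decreasing on $(0,E[\eta]]$.

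\smallskip
\noindent\emph{Case 2: $a_*=E[\eta]$.} Now $t=t_a\to0$ and $\omega(a)\to0$. For each of $Y=\eta$ and $Y=\te$, tilt by $e^{-tY}$ to obtain
\[
\Prob\Big\{\sum_kY_k<Ka\Big\}=\big(e^{ta}E[e^{-tY}]\big)^KE_Q[e^{tT};T<0],\qquad T=\sum_kY_k-Ka.
\]
We have $0\le\eta-\te\le p\eta^2/\gamma_-$, $p=O(1/K)$ and $E[\eta^3]<\infty$. Hence $E[e^{-t\te}]/M(t)=1+O(t/K)$, so the two first factors have ratio tending to $1$. Also, for both choices of $Y$, the tilted mean is $a+O(1/K)$, the tilted variance is $v_a^2+O(1/K)$, and the tilted third moment is bounded.

The function $e^{tx}1_{\{x<0\}}$ has total variation at most $2$. By the Berry--Esseen theorem, both second factors therefore equal
\[
E[e^{tv_a\sqrt KZ};Z<0]+O(K^{-1/2}),
\]
where $Z$ is standard normal. The main term is at least a positive constant times $(1+t\sqrt K)^{-1}$, and it dominates the error because $t\to0$. Thus $\cP_K\sim G_K(z)\sim L_K(z)=e^{o(K)}$. The other terms are exponentially small, as in Case 1.

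\smallskip
\noindent\emph{Case 3: $a_*=0$.} Call sensor $k$ \emph{strong} if $ps_k>K^2$, and let $q$ be the probability of this event. Put
\[
H_n(y)=\Prob\Big\{\sum_{k=1}^nX_k<y,\ \text{none of the sensors }1,\dots,n\text{ is strong}\Big\}.
\]

\emph{Step 1.} Fix $j$ and put $n=K-j$. We claim that, uniformly for $y$ in compact subsets of $(0,z]$,
\begin{equation}\label{eq:H}
G_n(y)=\big[B(y/P)^m\big]^ne^{o(K)},\qquad H_n\big(y+O(K^{-2})\big)\sim L_n(y).
\end{equation}
We may assume that $y$ converges to some $y_*>0$. Take $\alpha=y/(np)\to0$ and $U=\eta/\alpha$. The first statement is then a consequence of Lemma~\ref{lem:br}.

For the second, let $V=\infty$ for a strong sensor, and otherwise let
\[
V=\frac{nX}{y}=\frac{U}{1+yU/(n\gamma)}.
\]
Then $H_n(y)=\Prob\{\sum_{k\le n}V_k<n\}$. Let $K$ be large, and let $\tau$ range over a compact subset of $(0,\infty)$. On $\{U\le n^{1/3}\}$ the sensor is not strong, and uniformly
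\[
n(e^{-\tau V}-e^{-\tau U})=(1+o(1))\,\tau yU^2e^{-\tau U}/\gamma.
\]
On $\{U>n^{1/3}\}$ we have $V\ge n^{1/3}/2$. Moreover, $V<\infty$ forces $U\le nK^2/y$. So (\ref{eq:small}) gives
\[
n\alpha^{-m}E[e^{-\tau V};U>n^{1/3}]\le An(nK^2/y)^me^{-\tau n^{1/3}/2}\to0.
\]
Also $n\alpha^{-m}E[(1+U^2)e^{-\tau U};U>n^{1/3}]\to0$, by (\ref{eq:abel}) at $\tau/2$. Combining these estimates with (\ref{eq:abel}), we see that part 2) of Lemma~\ref{lem:br} applies with $w(\tau)=y_*\omega_0m/\tau$. Hence $H_n(y)\sim e^{y_*\omega_0}G_n(y)\sim L_n(y)$.

Changing the threshold by $O(K^{-2})$ amounts to multiplying $V$ by $1+O(K^{-2})$. The convex functions $\log(\alpha^{-m}E[e^{-\tau V}])$ converge, so they are uniformly Lipschitz on compact sets. Thus $w$ is unchanged, and (\ref{eq:H}) follows.

\emph{Step 2.} Write $\cP_K=\sum_j\binom Kj\pi_j$, where $\pi_j$ is the probability that an outage occurs and exactly the sensors $1,\dots,j$ are strong. The contribution $X=\gamma ps/(1+\gamma+ps)$ increases in $\gamma$ and in $s$. For large $K$, a strong sensor with $X<z$ therefore has $\gamma\le2z$, and
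\begin{equation}\label{eq:strong}
0<\gamma-X=\frac{\gamma(1+\gamma)}{1+\gamma+ps}\le\frac{A_1}{ps}\le\frac{A_1}{K^2}.
\end{equation}
Hence, for large $K$, $\pi_j=0$ for all $j$ with $j\gamma_->z$.

Let $j\le N$, and put $Y_j=z-\gamma_1-\cdots-\gamma_j$. The essential supremum of $Y_j$ is $y_j=z-j\gamma_->0$. By (\ref{eq:strong}) and the independence of $s$ and $\gamma$,
\[
q^jE[H_{K-j}(Y_j)]\le\pi_j\le q^jE[H_{K-j}(Y_j+jA_1K^{-2})].
\]
The functions $G_n$ and $H_n$ are increasing, $\omega$ is bounded and nonnegative, and $\Prob\{Y_j>y_j-\epsilon\}>0$ for every $\epsilon>0$. With (\ref{eq:H}), this proves (\ref{eq:terms}). It also shows that the event $\{Y_j<y_j/2\}$ contributes a vanishing fraction of each expectation above, and of $E[L_{K-j}(Y_j)]$. Applying (\ref{eq:H}) on $[y_j/2,y_j]$, we get
\[
\pi_j\sim q^jE[L_{K-j}(Y_j)].
\]

The factors $q^j$ may be dropped from the sum over $j\le N$. Indeed, along a subsequence with $p\ge K^3$ we have $q\to1$. Along a subsequence with $p<K^3$ we have $P=e^{o(K)}$, and (\ref{eq:terms}) shows that the terms with $j\ge1$ are negligible with or without these factors.

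\emph{Step 3.} It remains to treat $j=N+1$ when $j\gamma_-=z$. Put $n=K-j$. On the event defining $\pi_j$, Eq.~(\ref{eq:strong}) shows that each of the last $n$ sensors has
\[
X_k<\sum_{i\le j}(\gamma_i-X_i)\le\frac{jA_1}{p\min_{i\le j}s_i}\le\frac{jA_1}{K^2}.
\]
For $x\le\gamma_-/2$, the inequality $X<x$ implies $p\eta<2x$, which has probability at most $A(2x/p)^m$. Consequently,
\[
\pi_j\le A_2^Kp^{-mn}E[(ps)^{-mn};ps>K^2]
\le A_2^Kp^{-mn}\int_{K^2}^\infty mn\,x^{-mn-1}A(x/p)^m\,dx
=p^{-m(n+1)}K^{-2mK}e^{O(K)}.
\]
Since $K-N=n+1$, Eq.~(\ref{eq:terms}) shows that term $N$ of (\ref{eq:unif}) is $p^{-m(n+1)}K^{-mK}e^{O(K)}$. So $\binom Kj\pi_j$ is negligible, and the proof is complete.\epf

\subsection{Proof of Theorem~\ref{th:opt}}

For the lower bound, fix $\lambda\in[0,a)$. Apply Lemma~\ref{lem:rev} to $K+1$ copies of $W(\lambda)$ with threshold $P(a-\lambda)$, and use (\ref{eq:dual}).

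For the upper bound, we show that one sensor can narrow the choice of $\lambda$ to a short list. Write $\lambda=a(1-v)^2$ with $0<v\le1$. The threshold in (\ref{eq:dual}) becomes $u(v)=zv(2-v)$. If $\eta_k>0$, then $W_k$ becomes
\[
w_k(v)=(\alpha_k+\beta_kv)_+^2,\qquad
\alpha_k=\sqrt{\gamma_k}\big(1-\sqrt{a/\eta_k}\big),\qquad
\beta_k=\sqrt{\gamma_ka/\eta_k}>0.
\]
Otherwise $w_k=0$. The event $\sum_kw_k(1)<u(1)$ has probability at most $\cC^*_{K-1}$.

Consider an outage outside this event, and let $v_1$ be the supremum of the $v$ with $\sum_kw_k(v)<u(v)$. By continuity, $\sum_kw_k(v_1)=u(v_1)$. Choose $j$ with $w_j(v_1)\ge u(v_1)/K$. Let $v$ be the largest number of the form $e^{-i/K}$, with $i\ge0$ an integer, that does not exceed $v_1$. Then $v>(1-1/K)v_1$, and
\begin{equation}\label{eq:drop}
\sum_{k\ne j}w_k(v)\le\sum_{k\ne j}w_k(v_1)\le\Big(1-\frac1K\Big)u(v_1)<\frac{v}{v_1}u(v_1)\le u(v).
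\end{equation}
Since $zv_1/K\le w_j(v_1)\le2zv_1$, the number $\log v_1$ lies in the set
\[
\Lambda_j=\Big\{x:\ \sqrt{z/K}\le\alpha_je^{-x/2}+\beta_je^{x/2}\le\sqrt{2z}\Big\}.
\]
The function in this definition is a positive multiple of a translate of $\cosh(x/2)$, $\sinh(x/2)$ or $e^{x/2}$. It has at most two monotone branches on which it is positive. On each, its values at two points a distance $d$ apart differ by a factor of at least $e^{d/2}/2$. So $\Lambda_j$ consists of at most two intervals, each of length at most $\log(8K)$.

It follows that $v$ belongs to a list of at most $2(K\log(8K)+2)$ values determined by sensor $j$ alone. Conditionally on that sensor, the event $\sum_{k\ne j}w_k(v)<u(v)$ in (\ref{eq:drop}) has probability at most $\cC^*_{K-1}$ for each listed value. A union bound gives the factor $1+2K(K\log(8K)+2)\le3K^2\log(8K)$.\epf

\subsection{Proof of Theorem~\ref{th:optexp}}

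If all $\eta_k\le a$, then $r_k(q)<qa$ for all $q>0$, and an outage occurs. Thus $\cP_K^*\ge F(a)^K$. Since $W(\lambda)\ge W(a)$ for $\lambda<a$, we also have $\cC_n^*\le e^{tz}(E[e^{-tW(a)}])^n$ for every $t\ge0$. Apply Theorem~\ref{th:opt}, let $K\to\infty$, and then let $t\to\infty$. As $E[e^{-tW(a)}]\to F(a)$, part 1) follows.

For part 2), note that $f$ is the density of $\eta$, and that $f$ and $g$ are locally Lipschitz. Given $\gamma$, the variable $y=1-\sqrt{\lambda/\eta}$ has density $2\lambda\rho f_s(\rho\lambda)+O(y)$ on $[0,1/2]$. This holds uniformly in $\gamma$ and in $\lambda$ near $a$. Integrating $e^{-t\gamma y_+^2}$, we obtain for $t\ge1$
\[
E[e^{-tW(\lambda)}]=F(\lambda)+\lambda g(\lambda)\sqrt{\pi/t}+O(1/t).
\]
Put $\delta=a-\lambda$, $t_0=f(a)/(PF(a))$ and $d=\sqrt\pi\,ag(a)/F(a)$. Define
\[
\Phi(\delta,t)=tP\delta+n\log\frac{E[e^{-tW(a-\delta)}]}{F(a)},
\]
so that $\log\cC_n^*=n\log F(a)+\sup_{0<\delta\le a}\inf_{t\ge0}\Phi(\delta,t)$. For small $\delta$ and large $t$, there is a constant $A_3$ with
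\begin{equation}\label{eq:Phi}
\big|\Phi(\delta,t)-P\delta(t-nt_0)-nd\,t^{-1/2}\big|\le A_3n(\delta^2+1/t).
\end{equation}

We first bound $\sup\inf\Phi$ from above. Fix a small $\delta_0>0$. For $\delta\le\delta_0$, choose $t=n(t_0-(A_3+1)\delta/P)$. Then (\ref{eq:Phi}) gives
\[
\Phi\le d\sqrt{n/t_0}-n\delta^2+O(\delta\sqrt n+1)\le d\sqrt{n/t_0}+O(1).
\]
For $\delta>\delta_0$, choose a fixed $t$ with $E[e^{-tW(a-\delta_0)}]\le F(a)$. This is possible because $F(a-\delta_0)<F(a)$, and it gives $\Phi\le tz=O(1)$.

For the lower bound, take $\delta=d/(2Pt_0^{3/2}\sqrt n)$. Uniformly for $\tau\in[t_0/2,2t_0]$, Eq.~(\ref{eq:Phi}) gives
\[
\Phi(\delta,n\tau)=d\sqrt n\Big[\frac{\tau-t_0}{2t_0^{3/2}}+\tau^{-1/2}\Big]+O(1).
\]
The bracket is strictly convex, with minimum $t_0^{-1/2}$ at $\tau=t_0$. Since $\Phi$ is convex in $t$, its infimum over all $t\ge0$ is attained in this range for large $n$. We conclude that
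\[
\log\cC_n^*=n\log F(a)+d\sqrt{n/t_0}+O(1).
\]
Finally, $d/\sqrt{t_0}=g(a)\sqrt{\pi az/(f(a)F(a))}$, and Theorem~\ref{th:opt} gives part 2).\epf

\end{document}
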